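\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Stochastic Matching with Commitment\\ in One Greedy Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Each edge of a hidden graph is present independently with a known probability. An algorithm may scan pairs of unmatched vertices, but it must match every pair that turns out to be an edge. Costello, Tetali and Tripathi showed that a $0.573$ fraction of the expected maximum matching can be obtained in time $\tilde O(n^4)$, and in time $\tilde O(n^3)$ when that matching has linear size. We give a short proof of their theorem, with running time $O(n^3)$ on all instances. Our algorithm draws one random order of the pairs and scans greedily in that order. Its analysis rests on a quadratic potential function.
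\end{abstract}

\section{Introduction}
A greedy matching has at least half the maximum size, and improving on this is difficult when decisions cannot be undone. Kidney exchange is a standard example: compatibility is learned by testing, and a successful test is expected to lead to a transplant. Chen et al.~\cite{chen} modeled this as a stochastic matching problem. We consider the version on general graphs studied by Costello, Tetali and Tripathi~\cite{CTT}.

Let $V$ be a set of $n$ vertices, and let $G(V,p)$ be the random graph that contains each pair $e$ independently with probability $p_e$. The algorithm knows $p$, and it learns whether a pair is an edge only by \emph{scanning} it. A pair found to be an edge enters the matching for good. Following~\cite{CTT}, we call this the Stochastic Matching with Commitment Problem (SMCP). The benchmark is the expected size of a maximum matching of $G(V,p)$.

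\subsection{Our Results}
We prove the main theorem of~\cite{CTT} in the following form.

\begin{theorem}\label{thm:main}
The SMCP on general graphs has a randomized algorithm with competitive ratio at least $0.573$ and running time $O(n^3)$.
\end{theorem}

This contains both time bounds of~\cite{CTT}, which are $\tilde O(n^4)$ in general and $\tilde O(n^3)$ when the expected maximum matching has size $\Omega(n)$. In addition, our algorithm fixes its whole order before the first scan. The only outside result we use is a linear-time approximation algorithm for matching in a \emph{known} graph, and it is needed only for the running time. The hardness bound of $0.898$ in~\cite{CTT} is a separate calculation on four vertices, which we do not revisit.

\subsection{Previous Work}
\textbf{Stochastic Matching Problems:} The algorithm of~\cite{CTT} uses simulation to estimate the probability $q^*_e$ that $e$ lies in a maximum matching. Its first stage scans pairs with large $q^*_e/p_e$ and renews the estimates as the graph changes. Its second stage matches across a recursive sequence of random bipartitions. There each vertex orders its scans by means of a sampling lemma, which is proved by linear programming duality and implemented by a separate combinatorial algorithm. We use neither stage, nor the sampling lemma. We do take from~\cite{CTT} the idea of estimating $q^*$ by simulation, and the inequality~\eqref{eq:star} below.

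Gamlath, Kale and Svensson~\cite{GKS} built a linear program on the same inequality and obtained the ratio $1-1/\ee$ for edge-weighted bipartite graphs. Derakhshan and Farhadi~\cite{DF} improved this. One of their ideas is that the inequality limits the mass that pairs with large $q^*_e/p_e$ can place on a vertex, and our Lemma~\ref{lem:cap} uses it in the same spirit. For edge-weighted general graphs, Fu et al.~\cite{Fu} obtained the ratio $8/15$.

\smallskip\noindent
\textbf{Online Bipartite Matching Problems:} The Ranking algorithm of Karp, Vazirani and Vazirani~\cite{KVV} can be run without knowing $p$. Its random-order analysis~\cite{MY} gives the ratio $0.696$ for the SMCP on bipartite graphs. On general graphs the best bound we know for Ranking is $0.560$, due to Derakhshan and Yu~\cite{DY}, which is not enough for Theorem~\ref{thm:main}.

\smallskip\noindent
\textbf{Randomized Algorithms for Maximum Matchings:} Dyer and Frieze~\cite{DyF} showed that greedy in a uniformly random edge order does not beat $1/2$ in the worst case, so the order has to be biased. We bias it with exponential clocks, a standard device. For example, Feng, Li and Wu~\cite{FLW} use such clocks to analyze greedy on the union of two simulated matchings. Bounding a random greedy process by a function of the residual degrees is also an old method, familiar from Shearer's work on independent sets~\cite{Shearer}. We have not seen the particular potential of Lemma~\ref{lem:potential} elsewhere.

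\subsection{Informal Description of the Proof Technique}
Take a fractional matching $x$, let each pair $e$ appear at rate $x_e$, and match greedily. A three-term potential shows that this process eventually collects at least $\frac23\sum_e x_e$ edges in expectation, in any graph. The same potential bounds how much has been collected by a given time $T$.

A scanning algorithm can imitate the process up to time $T$, provided that no pair is required to appear with probability more than $p_e$. This puts a cap on each rate. We therefore use $q^*_e$ as the rate of $e$, lowered to the cap where necessary. The pairs that must be lowered are those that often belong to the optimum when they are present. Such pairs compete with one another at a common vertex, and this limits the loss. The comparison with the optimum then reduces to an inequality in one variable.

\section{Preliminaries}
\subsection{The Model}
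A \emph{pair} is a two-element subset of $V$. The hidden graph is drawn from $G(V,p)$. A pair may be scanned only while both its ends are unmatched, and it joins the matching exactly when it is present. Let $\ALG$ be the size of the final matching and $\OPT$ the size of a maximum matching of the hidden graph. An algorithm has competitive ratio at least $\rho$ if $\E[\ALG]\ge\rho\,\E[\OPT]$ for all $V$ and $p$. Arithmetic operations, logarithms and uniform draws from $(0,1)$ are counted at unit cost.

\subsection{Definitions}
For a vector $x\ge0$ indexed by pairs, write $x(v)=\sum_{e\ni v}x_e$. We call $x$ a \emph{fractional matching} if $x(v)\le1$ for all $v$. Put
\[
 T=\ln 7,\qquad \psi(d)=\frac{384\,d-180\,d^2}{343},\qquad
 \Psi(x)=\frac12\sum_v\psi(x(v)).
\]
On $[0,1]$ the function $\psi$ is concave and increasing, with slope less than $1.12$. The \emph{cap} $c_e\in[0,\infty]$ of a pair is defined by $1-\ee^{-Tc_e}=p_e$.

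Duan and Pettie~\cite{DP} give a deterministic algorithm that, in any graph with $m$ edges, finds a matching of at least $1-\varepsilon$ times the maximum size in time $O(m\varepsilon^{-1}\log\varepsilon^{-1})$. Fix $k=3000$, and let $M(H)$ be the output of this algorithm on the graph $H$ with $\varepsilon=1/k$. For $H$ drawn from $G(V,p)$ define
\[
 q^*_e=\Prob\bigl(e\in M(H)\bigr).
\]
Then $q^*$ is a fractional matching, and
\begin{equation}\label{eq:opt}
 \sum_e q^*_e\ \ge\ (1-1/k)\,\E[\OPT].
\end{equation}
If $S$ is a set of pairs through one vertex, then $M(H)$ contains at most one of them, and it contains none when all are absent. Hence
\begin{equation}\label{eq:star}
 \sum_{e\in S}q^*_e\ \le\ 1-\prod_{e\in S}(1-p_e)\ =\ 1-\exp\Bigl(-T\sum_{e\in S}c_e\Bigr).
\end{equation}

\subsection{Rounding Technique}\label{sec:rounding}
Fix a fractional matching $x$, and set the hidden graph aside for now. Give each pair $e$ an independent clock that rings once, at an exponential time of rate $x_e$ (never, if $x_e=0$). When it rings, add $e$ to the matching if both its ends are unmatched. Let $A_t$ be the matching at time $t$.

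Given a matching $A$, call a pair \emph{live} if both its ends are unmatched. Let $d_v$ be the sum of $x_e$ over the live pairs through $v$, so that $0\le d_v\le1$, and set
\[
 W(A)=\sum_{e\text{ live}}x_e,\qquad R(A)=\sum_v d_v^2 .
\]
The clock of a live pair has not yet rung. By memorylessness, $A_t$ is a finite Markov chain in which each live pair $e$ is added at rate $x_e$. So for every function $F$ on matchings,
\begin{equation}\label{eq:drift}
 \frac{d}{dt}\,\E[F(A_t)]=\E\Bigl[\,\sum_{e\text{ live}}x_e\bigl(F(A_t+e)-F(A_t)\bigr)\Bigr].
\end{equation}

\begin{lemma}\label{lem:potential}
The expectation of $3|A_t|+4W(A_t)-R(A_t)$ is nondecreasing in $t$.
\end{lemma}
\begin{proof}
Fix the current matching. Adding a live pair $uv$ raises its size by $1$ and lowers $W$ by $d_u+d_v-x_{uv}$. In $R$, the terms $d_u^2$ and $d_v^2$ vanish, and the term of each other unmatched vertex $w$ falls by
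\[
 d_w^2-(d_w-x_{uw}-x_{vw})^2\ \ge\ 2x_{uw}(d_w-x_{uw})+2x_{vw}(d_w-x_{vw}),
\]
the two sides differing by $(x_{uw}-x_{vw})^2$. Multiply the right side by $x_{uv}$, and sum over live $uv$ and unmatched $w\ne u,v$. For each ordered live pair $(u,w)$, the term $2x_{uw}(d_w-x_{uw})$ arises from every live pair $uv\neq uw$, so its total coefficient is $d_u-x_{uw}$. Counting both orders, the sum is
\[
 4\sum_{uw\text{ live}}x_{uw}(d_u-x_{uw})(d_w-x_{uw}).
\]
Therefore, for $F(A)=3|A|+4W(A)-R(A)$, the sum in~\eqref{eq:drift} is at least $\sum_{uv\text{ live}}x_{uv}B_{uv}$, where
\begin{align*}
 B_{uv}&=3-4(d_u+d_v-x_{uv})+d_u^2+d_v^2+4(d_u-x_{uv})(d_v-x_{uv})\\
       &=(d_u+d_v-2x_{uv}-1)^2+2(1-d_u)(1-d_v).
\end{align*}
This is nonnegative because $d_u,d_v\le1$. \qed
\end{proof}

\begin{lemma}\label{lem:greedy}
$\E|A_T|\ge\Psi(x)$.
\end{lemma}
\begin{proof}
Let $f(t)=\E|A_t|$. The initial values of $W$ and $R$ are $W_0=\frac12\sum_v x(v)$ and $R_0=\sum_v x(v)^2$; put $K=4W_0-R_0$. By~\eqref{eq:drift},
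\[
 f'(t)=\E[W(A_t)],\qquad
 f''(t)=-\E\Bigl[\,\sum_{uv\text{ live}}x_{uv}(d_u+d_v-x_{uv})\Bigr]\ge-\E[R(A_t)].
\]
So Lemma~\ref{lem:potential} gives $f''+4f'+3f\ge K$, with $f(0)=0$ and $f'(0)=W_0$. Multiplying by $\ee^t$ and integrating yields $f'+3f\ge K(1-\ee^{-t})+W_0\ee^{-t}$. Multiplying this by $\ee^{3t}$ and integrating yields
\begin{equation}\label{eq:horizon}
 f(T)\ \ge\ \frac{2-3\ee^{-T}+\ee^{-3T}}{6}\,K+\frac{\ee^{-T}-\ee^{-3T}}{2}\,W_0 .
\end{equation}
Since $\ee^{-T}=1/7$, the right side equals $(90K+24W_0)/343$. This is $(384W_0-90R_0)/343=\Psi(x)$. \qed
\end{proof}

We now return to the hidden graph. The procedure \textsc{Scan}$(x)$ draws, for each pair with $x_e>0$, an independent uniform $U_e\in(0,1)$, and sets
\[
 \tau_e=-\frac{\ln(1-p_eU_e)}{x_e}.
\]
It goes through these pairs in increasing order of $\tau_e$, and scans each one whose ends are both still unmatched.

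\begin{corollary}\label{cor:scan}
If $x$ is a fractional matching with $x_e\le c_e$ for all $e$, then \textsc{Scan}$(x)$ returns a matching of expected size at least $\Psi(x)$.
\end{corollary}
\begin{proof}
Say that $e$ rings at time $\tau_e$ if it is present and $x_e>0$, and that it never rings otherwise. The ringing times are independent. For $t\le T$ we have $1-\ee^{-tx_e}\le p_e$, so for $x_e>0$,
\[
 \Prob(e\text{ rings by time }t)=p_e\,\Prob\bigl(p_eU_e\le1-\ee^{-tx_e}\bigr)=1-\ee^{-tx_e}.
\]
Scanning an absent pair does not change the matching. Thus the matching built from the pairs with $\tau_e\le T$ has the same distribution as $A_T$, and later scans can only enlarge it. Now apply Lemma~\ref{lem:greedy}. \qed
\end{proof}

\section{Matching Algorithm on General Graphs}\label{sec:algo}
The algorithm has two steps, each performed once. Let $C=k^2n$.
\begin{itemize}
\item \textbf{Step 1 (Estimation):} Draw $C$ independent graphs $H_1,\dots,H_C$ from $G(V,p)$. Let $N_e$ be the number of indices $j$ with $e\in M(H_j)$, and set
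\[
 q_e=\frac{N_e+k}{C+kn}.
\]
\item \textbf{Step 2 (Cap and Scan):} Set $x_e=\min(q_e,c_e)$ and run \textsc{Scan}$(x)$.
\end{itemize}
Since $\sum_{e\ni v}N_e\le C$ for every $v$, the vector $q$ is always a fractional matching, and so is $x$. Adding $k$ to each count is the usual additive smoothing from statistics. It keeps rare pairs from being underestimated, which is why $O(n)$ samples suffice even when the optimum is small.

\section{Analysis}\label{sec:analysis}
We first consider the rates that exact estimates would give, namely $x^*_e=\min(q^*_e,c_e)$. Let $\gamma=0.5737$.

\begin{lemma}\label{lem:cap}
$\Psi(x^*)\ge\gamma\sum_e q^*_e$.
\end{lemma}
\begin{proof}
Fix a vertex $v$, and put $d=x^*(v)$ and $Q=q^*(v)$, so that $d\le Q\le1$. It is enough to show that $\psi(d)\ge\gamma Q$, since summing over $v$ gives the lemma.

Let $S$ be the set of pairs through $v$ with $q^*_e>c_e$, and let $s=\sum_{e\in S}c_e\le d$. The other pairs through $v$ contribute exactly $d-s$ to $Q$, so by~\eqref{eq:star},
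\[
 Q\le d+g(s),\qquad\text{where } g(s)=1-\ee^{-Ts}-s .
\]
Put $a=(\ln T)/T=0.342\ldots$ and $b=a+1/T=0.85601\ldots$\,. The function $g$ increases on $[0,a]$, and its maximum is $g(a)=1-b$. There are three cases.
\begin{itemize}
\item Case 1: $d\le a$. Here $Q\le d+g(d)=1-\ee^{-Td}$. We have $\ee^{-y}\ge(1-y/2)^2$ for $0\le y\le2$, and also $\gamma T<1.117<\frac{384}{343}$ and $T>\frac{15}{8}$. Therefore
\[
 \gamma\bigl(d+g(d)\bigr)\le\gamma Td\Bigl(1-\frac{Td}{4}\Bigr)
 \le\frac{384}{343}\,d\Bigl(1-\frac{15d}{32}\Bigr)=\psi(d).
\]
\item Case 2: $d\ge b$. Here $\psi(d)\ge\psi(0.856)=0.57379\ldots>\gamma\ge\gamma Q$.
\item Case 3: $a<d<b$. Here $Q\le d+1-b$. The function $y\mapsto\psi(y)-\gamma(y+1-b)$ is concave. It is nonnegative at $a$ by the display in Case~1, and at $b$ because $\psi(b)>\gamma$. So it is nonnegative at $d$. \qed
\end{itemize}
\end{proof}

Because $\psi$ is increasing, only underestimates of $q^*$ can hurt. Write $z^+=\max(z,0)$.

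\begin{lemma}\label{lem:estimate}
For every pair $e$, $\ \E[(q^*_e-q_e)^+]\le\frac{5}{4k}\,q^*_e$.
\end{lemma}
\begin{proof}
Let $Z=Cq^*_e-N_e$. As $N_e$ is binomial with mean $Cq^*_e$, we have $\E[Z^2]\le Cq^*_e$. Since $Z-k\le Z^2/(4k)$,
\[
 (q^*_e-q_e)^+=\frac{(knq^*_e+Z-k)^+}{C+kn}\le\frac{knq^*_e+Z^2/(4k)}{C}.
\]
The right side has expectation at most $q^*_e/k+q^*_e/(4k)$. \qed
\end{proof}

\begin{theorem}\label{thm:ratio}
The algorithm of Section~\ref{sec:algo} satisfies $\E[\ALG]\ge0.573\,\E[\OPT]$.
\end{theorem}
\begin{proof}
The samples are independent of the hidden graph. Conditioning on them, Corollary~\ref{cor:scan} gives $\E[\ALG]\ge\E[\Psi(x)]$. Both $x$ and $x^*$ are fractional matchings, and $x^*_e-x_e\le(q^*_e-q_e)^+$. Since $0\le\psi'\le1.12$ on $[0,1]$ and each pair has two ends,
\[
 \Psi(x)\ge\Psi(x^*)-1.12\sum_e(q^*_e-q_e)^+ .
\]
Lemmas~\ref{lem:cap} and~\ref{lem:estimate}, followed by~\eqref{eq:opt}, now give
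\[
 \E[\ALG]\ge\Bigl(\gamma-\frac{1.4}{k}\Bigr)\sum_e q^*_e
 \ge\Bigl(\gamma-\frac{2}{k}\Bigr)\E[\OPT].
\]
Finally, $0.5737-2/3000>0.573$. \qed
\end{proof}

\subsection{Running Time Analysis}
Since $k$ is an absolute constant (a large one, which we have not optimized), drawing one graph $H_j$ and computing $M(H_j)$ takes time $O(n^2)$. Step~1 does this $C=O(n)$ times. Step~2 sorts at most $\binom n2$ numbers and makes one pass through them, in time $O(n^2\log n)$. The total is $O(n^3)$ on every instance. Together with Theorem~\ref{thm:ratio}, this proves Theorem~\ref{thm:main}.

\begin{remark}
If running time is ignored, combining Section~\ref{sec:rounding} with the pruning stage of~\cite{CTT} gives the ratio $5/8$. Define $q^*$ from exact maximum matchings of the residual instance, in which matched vertices are deleted and failed pairs have $p_e=0$. While some pair has $q^*_e>\frac25p_e$, scan it and recompute $q^*$. In expectation such a scan gains $p_e$ and lowers the residual optimum by at most $q^*_e+2(p_e-q^*_e)\le\frac85p_e$. When no such pair is left, run \textsc{Scan}$(q^*)$. Now $1-\ee^{-5q^*_e/2}\le p_e$ for all $e$, so the proof of Corollary~\ref{cor:scan} and the bound~\eqref{eq:horizon} apply with $5/2$ in place of $T$. As $K\ge2W_0$, the expected gain is at least $0.6255\,W_0$, and $W_0$ is the expected residual optimum.
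\end{remark}

\end{document}
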